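\documentclass[12pt]{article}
\usepackage{amssymb, latexsym, amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\numberwithin{equation}{section}
\newenvironment{proof}{\noindent{\em Proof.}}{\hfill$\blacksquare$\medskip}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Singularities of the Mean Curvature Flow of Symplectomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A symplectomorphism between compact K\"ahler-Einstein manifolds can be
deformed by letting its graph move by mean curvature. M.-T. Wang proved
that for Riemann surfaces this flow never becomes singular. We show that
on every K\"ahler-Einstein manifold of higher dimension it does. The
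symplectomorphisms whose flow blows up in finite time contain a set that is
open in the $C^1$ topology and dense in the $C^0$ topology. The examples
come from autonomous Hamiltonians supported in an arbitrarily small ball,
and they have bounded distortion. In particular, the pinching hypothesis in
the theorem of Medo\v{s} and Wang on $\CP^n$ cannot be removed for any
$n\geq 2$.
\end{abstract}

\section{Introduction}

Let $(M_1,\omega_1)$ and $(M_2,\omega_2)$ be compact K\"ahler-Einstein
manifolds of complex dimension $n$ with the same Einstein constant. The
graph of a symplectomorphism $f:M_1\to M_2$ is Lagrangian in the
K\"ahler-Einstein manifold $(M_1\times M_2,\omega_1-\omega_2)$, and it stays
Lagrangian under the mean curvature flow \cite{sm1}. We call this evolution
the \emph{mean curvature flow of $f$}. We say that it \emph{becomes singular}
at a time $T<\infty$ if $T$ is its maximal time of smooth existence as a flow
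of immersions. This means that the second fundamental form blows up, and not
merely that the submanifold stops being a graph.

For $n=1$, Wang \cite{w1} proved that the flow of every $f$ exists for all
time, and he used it to recover Smale's theorem on the diffeomorphisms of
$S^2$; see also \cite{sm2,w2}. The natural hope was to study
symplectomorphism groups in higher dimensions in the same way. Medo\v{s} and
Wang \cite{mw} found a constant $\Lambda_0(n)>1$ such that the flow of a
symplectomorphism of $\CP^n$ with bi-Lipschitz constant less than
$\Lambda_0(n)$ exists for all time and converges to an isometry. To our
knowledge it has not been decided whether some such hypothesis is needed.
For $\CP^2$ topology gives no hint, since its symplectomorphism group retracts
onto $PU(3)$ by Gromov's theorem \cite{gr}. This article settles the question
of long time existence for all K\"ahler-Einstein manifolds.

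\vskip 10pt\noindent{\bf Theorem A} {\it Let $n\geq2$, let $f_0:M_1\to M_2$
be any symplectomorphism, and let $O\subset M_1$ be a nonempty open set. For
all small $\e>0$ there is an autonomous Hamiltonian supported in $O$ whose
time-one map $\varphi_\e$ has the following properties.
\begin{enumerate}
\item The mean curvature flow of $f_0\circ\varphi_\e$ becomes singular at a
time $T\leq2\e^2$. The same is true of every smooth symplectomorphism in a
$C^1$ neighborhood of $f_0\circ\varphi_\e$.
\item As $\e\to0$, the maps $\varphi_\e$ converge uniformly to the identity
and their bi-Lipschitz constants stay bounded.
\end{enumerate}}

Thus singularities occur in every Hamiltonian isotopy class, and they cannot
be avoided by a generic choice of the initial map. When $f_0$ is the
identity, one formula works on all manifolds.

\vskip 10pt\noindent{\bf Theorem B} {\it For each $n\geq2$ there are an even
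function $w\in C_c^\infty(\R)$ and a constant $\Lambda_1(n)$ with the
following property. Let $M$ be a compact K\"ahler-Einstein manifold of complex
dimension $n$, and let $Y\subset M$ be a closed connected embedded Lagrangian
submanifold, non-orientable if $n=2$. For all small $\e$, the time-one map of
the Hamiltonian
\[\e^2\,w\big(\operatorname{dist}(\,\cdot\,,Y)/\e\big)\]
is $\Lambda_1(n)$-bi-Lipschitz, and its mean curvature flow becomes singular
at a time $T\le2\e^2$.}
\vskip 10pt

Every Darboux ball contains such a $Y$. Together with \cite{w1} this gives:

\vskip 10pt\noindent{\bf Corollary B} {\it On a compact K\"ahler-Einstein
manifold $M$, the mean curvature flow of every symplectomorphism exists for
all time if and only if $M$ is a Riemann surface. For $n\geq2$ the best
pinching constant in the theorem of Medo\v{s} and Wang is finite.}
\vskip 10pt

The other standard class of Lagrangian graphs consists of the graphs of
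closed one-forms. On flat tori, long time existence is known for convex
potentials \cite{sw} and for two-convex potentials \cite{ttw}; see
\cite{ccy,lw} for related results in $\C^N$. Here too some hypothesis is
necessary.

\vskip 10pt\noindent{\bf Theorem C} {\it For each $N\geq2$ there is a smooth
function $U$ on $\R^N/\Z^N$ such that the mean curvature flow of the graph of
$\nabla U$ in $\C^N/(\Z^N+i\Z^N)$ becomes singular in finite time.}
\vskip 10pt

The closest earlier work is that of Neves. He found singular flows of
equivariant Lagrangian surfaces in $\C^2$ \cite{n1}, and then singular flows
in every Hamiltonian isotopy class of a Calabi-Yau surface \cite{n2}. Further
singularities are constructed in \cite{lo,ss}, and Sz\'ekelyhidi \cite{sz}
proved that nondegenerate neck pinches of surfaces are stable. These results
do not produce graphs of symplectomorphisms.

The graph condition is restrictive. In our examples the neck occurs along a
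whole $n$-dimensional submanifold, and one of its ends is almost tangent to
another sheet of the graph. The ambient space has no symmetry. We therefore
do not try to follow the flow up to its first singularity, and we do not
determine the type of that singularity. We assume instead that a sequence of
flows stays smooth, and we show by the maximum principle that a certain limit
set consists of trajectories of the equation for equivariant self-expanders.
When $n\geq3$ no trajectory joins the two ends of the neck. When $n=2$ such a
trajectory exists, but a smooth flow could reach it only by choosing an
orientation of $Y$.

Several ingredients come from \cite{n1,n2}: the neck that spans a wide wedge,
the use of the moment map of the rotation group to recover symmetry in a
limit, and the function $\beta+2t\theta$ that detects self-expanders. The
equivariant self-expanders were described by Anciaux \cite{an}.

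In \S2 we state a general criterion for singularities. It is proved in
\S\S3--5, and Theorems A, B and C are deduced from it in \S6.

\section{The initial data}

Let $(X,g,J,\omega)$ be a compact K\"ahler-Einstein manifold of complex
dimension $N$, with $\omega=g(J\cdot,\cdot)$, and write
$X_\e=(X,\e^{-2}g)$. Let $S\subset X$ be a closed connected isotropic
submanifold of dimension $N-m$, where $2\leq m\leq N$. Let $E$ be a Lagrangian
subbundle of $(TS\oplus JTS)^\perp$; it has real rank $m$. Every point near
$S$ can be written uniquely as
\[\exp_s\big(\e(x+Jy+v)\big),\qquad s\in S,\quad x,y\in E_s,\quad v\in JT_sS.\]
We denote the projection to $S$ by $\pi$ and put
\[r^2=|x|^2+|y|^2,\qquad \zeta=|x|^2-|y|^2+2i\langle x,y\rangle,\qquad
\mu=x\wedge y.\]
The functions $r^2$, $\zeta$, $|\mu|^2$ and $|v|^2$ are smooth on the whole
tubular neighborhood, and
\begin{equation}\label{rz}
r^4=|\zeta|^2+4|\mu|^2.
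\end{equation}

Orthonormal bases of $E_s$ and $T_sS$ determine normal coordinates
\[(z,\xi+iv)\in\C^m\times\C^{N-m},\qquad z=x+iy,\]
on $X_\e$ centered at $s$. We call them \emph{adapted coordinates}. As
$\e\to0$, the K\"ahler structure and the four functions above converge in
these coordinates to their Euclidean counterparts. The convergence is smooth
on compact sets and uniform in $s$. In $\C^m$ the equation $\mu=0$ says that
$z=\gamma e$ with $\gamma\in\C$ and $e$ a unit vector of $\R^m$. In that case
$\zeta=\gamma^2$.

Let $G(\tau)=\exp(-\tau^2/(1-\tau^2))$ for $|\tau|<1$ and $G(\tau)=0$
otherwise. For a large integer $k$ define
\[U_k(x)=-\frac12|x|^2-\frac k2\,G(k|x|),\qquad
\Gamma_k=\{x+i\nabla U_k(x)\}\subset\C^m.\]
Since $U_k$ is radial, it also defines a function on $E$.

\begin{dfn}
A family $L_\e$ of closed embedded Lagrangian submanifolds of $X$ containing
$S$ has \emph{profile $U_k$ along $S$} if there is a smooth function
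$\widetilde U$ on $E$, equal to $U_k$ on $\{|x|\leq2k\}$, with the following
property. In adapted coordinates at $s$, the submanifolds $L_\e$ converge as
$\e\to0$ to
\[\{x+i\nabla\widetilde U_s(x):x\in\R^m\}\times\R^{N-m},\]
smoothly on compact sets, with multiplicity one, and uniformly in $s$.
\end{dfn}

\begin{thm}\label{main}
There is $k_0=k_0(N)$ with the following property. Suppose that $m\geq3$, or
that $m=2$ and $E$ is non-orientable. Let $L_\e$ have profile $U_k$ along $S$,
with $k\geq k_0$. Then for every sufficiently small $\e$ there is a $C^1$
neighborhood of $L_\e$ in which the mean curvature flow of every smooth
Lagrangian submanifold becomes singular at a time $T\leq2\e^2$.
\end{thm}

We first record the geometry of $\Gamma_k$. From now on $C$ denotes positive
constants that depend only on $N$. Put $b=-G'$, $\rho=|x|$ and $\tau=k\rho$.
Then $\Gamma_k$ consists of the points $(\rho+i\sigma(\rho))e$, where
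\[\sigma(\rho)=-\rho+\frac{k^2}{2}\,b(k\rho).\]
Its Lagrangian angle and a primitive of $x\cdot dy-y\cdot dx$ on it are
\[\theta^k=(m-1)\arctan\frac\sigma\rho+\arctan\sigma',\qquad
\beta^k=\rho\sigma-2U_k=kG(\tau)+\frac k2\,\tau b(\tau).\]
Note that $|\theta^k|<m\pi/2$ and $\beta^k(0)=k$. Define
\[P_1=i\R^m,\quad\theta_1=\frac{(m-2)\pi}2,\quad\zeta_1=-1,\]
\[P_2=e^{-i\pi/4}\R^m,\quad\theta_2=-\frac{m\pi}4,\quad\zeta_2=-i.\]
Thus $\zeta/|\zeta|=\zeta_j$ on $P_j\setminus\{0\}$, and
\begin{equation}\label{gap}
\theta_1-\theta_2=\frac{3m\pi}4-\pi .
\end{equation}

\begin{lem}\label{model}
{\rm(a)} We have $0\leq\beta^k\leq Ck$ and
$\min\{\beta^k,|\beta^k-k|\}\leq Cr/k$.

{\rm(b)} As $k\to\infty$, the set $\Gamma_k\cap\{\beta^k<k/2\}$ converges to
$P_1\cup P_2$ in $C^1$ on compact subsets of $\C^m\setminus\{0\}$, with
multiplicity one. Along $P_j$ the angle $\theta^k$ converges to $\theta_j$.
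\end{lem}

\begin{proof}
The first bound is clear. From $k^2b/2=\sigma+\rho\leq\sqrt2\,r$ we get
$kb\leq3r/k$. Now $b=2\tau(1-\tau^2)^{-2}G$ for $\tau<1$. If $\tau\geq1/2$,
then $G\leq b$, so $\beta^k\leq Ckb$. If $\tau\leq1/2$, then $1-G\leq Cb$, so
$|\beta^k-k|\leq Ckb$. This proves (a).

The part $\rho\geq1/k$ of $\Gamma_k$ lies in $P_2$ and has angle $\theta_2$.
Consider the points with $\rho<1/k$, $\beta^k<k/2$ and $r$ bounded. For large
$k$ they satisfy $\tau\geq1/2$ and $b(\tau)\to0$, so $\tau\to1$. Near $\tau=1$
we have $b'\leq-b$, and hence $\sigma'\leq-1-k(\sigma+\rho)$. So $\rho$ is a
function of $\sigma$ there, and this function tends to zero in $C^1$ on
compact subsets of $\{\sigma>0\}$. This part therefore converges to $P_1$,
and its angle converges to $(m-1)\pi/2-\pi/2$.
\end{proof}

So $\Gamma_k$ contains a small neck joining $P_1$ to $P_2$. It also contains
a second sheet close to $P_1$, on which $\beta^k$ is close to $k$.

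\section{Evolution equations and estimates}

We prove Theorem \ref{main} by contradiction. If it fails, then for some fixed
$m$ and arbitrarily large $k$ there are $X,S,E$ and a family $L_\e$ with
profile $U_k$ for which the following holds. For arbitrarily small $\e$ there
are smooth Lagrangian mean curvature flows
\[F:L_\e\times[0,2]\to X_\e,\qquad \frac{dF}{dt}=H,\]
whose initial embedding $F_0$ is arbitrarily $C^1$ close to the inclusion.
All geometric quantities now refer to the metric of $X_\e$.

In this section $k$ is large and fixed. We write $o(1)$ for a quantity that
can be made as small as we please by first taking $\e$ small and then taking
$F_0$ close to the inclusion. The part of $L_\e$ near $S$ on which $|x|\leq k$
is denoted by $D$. By the definition of a profile, $(\pi,x)$ identifies $D$
with the disc bundle of radius $k$ in $E$. Functions on $X$ are pulled back by
$F$ without change of notation.

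Put $\square=\frac d{dt}-\Delta$. A function $\phi$ on the ambient space
satisfies $\square\phi=-\tr\overline\nabla^2\phi$, where the trace is taken
over the tangent plane. A $J$-invariant quadratic form on $\C^N$ has half of
its total trace on every Lagrangian plane. This applies to $r^2$ and to the
components $x_ay_b-x_by_a$ of $\mu$. Hence, at bounded distance from $S$,
\begin{equation}\label{heat}
\begin{gathered}
\square r^2=-2m+o(1),\\
\square|\mu|^2=-2|\nabla\mu|^2+o(1),\qquad
\square|v|^2=-2|\nabla v|^2+o(1).
\end{gathered}
\end{equation}
Here $\nabla\mu$ and $\nabla v$ are the tangential derivatives of the Euclidean
functions $\mu$ and $v$ in adapted coordinates centered at $\pi(F)$.

In the same way $\square\operatorname{dist}(\cdot,p)^2\geq-2N-1$ on bounded
balls. So if $B_R(p)$ misses the initial submanifold, then the concentric ball
of radius $\sqrt{R^2-(2N+1)t}$ misses the flow at time $t$. We refer to this
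as \emph{comparison with spheres}.

We also need the following form of pseudolocality; compare
\cite[Theorem 1.5]{ins}.

\begin{lem}\label{pseudo}
For each $\delta>0$ there is $R=R(\delta,N)$ such that the following holds
when $\e$ is small. Let $\Omega$ be a relatively open subset of
$L_\e\times[0,2]$, and suppose that $(F,t)|_\Omega$ is proper over
$B_R(p)\times[0,2]$. Suppose that, in normal coordinates, the initial slice of
$F|_\Omega$ in $B_R(p)$ is the intersection of this ball with the graph of an
$R^{-1}$-Lipschitz function over an $N$-plane, with multiplicity one. Let
$(q,t_0)\in\Omega$ and $F(q,t_0)=p$. Then $\{q\}\times[0,2]\subset\Omega$, the
path $F(q,\cdot)$ has length at most $\delta$, and the tangent plane at $q$
stays within $\delta$ of its initial position.
\end{lem}

\begin{proof}
Consider any sequence of such flows with $R\to\infty$. We embed the ambient
spaces isometrically in a Euclidean space whose dimension depends only on
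$N$, and we take $\e$ so small that they converge smoothly to a linear
subspace. By the localized monotonicity formula \cite[Proposition 4.17]{ec},
the Gaussian density ratios of the flow in $B_2(p)$, at time $t$ and at scales
at most $\sqrt t$, are bounded by a number that tends to $1$. White's
regularity theorem \cite{wh} gives $|A|\leq C/\sqrt t$ in $B_1(p)$.

Now dilate by $t^{-1/2}$ about any sequence of points of the flows in
$B_{1/2}(p)$, at times $t>0$. A subsequence converges smoothly near the base
point, and by comparison with spheres the limit lies in a plane parallel to
the limit of the reference planes. Hence $\sqrt t\,|A|\to0$, and the tangent
planes approach the reference plane, uniformly in $B_{1/2}(p)$. Since
$t^{-1/2}$ is integrable, the lemma follows from $dF/dt=H$ and properness.
\end{proof}

\begin{lem}\label{confine}
Fix a small $\delta>0$ and let $k$ be large. Each point of $\partial D$ moves
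along a path of length at most $\delta$, and its tangent plane changes by at
most $\delta$. The set $F(D\times[0,2])$ lies within a distance of $S$ that
depends only on $k$, and $|v|=o(1)$ on it.
\end{lem}

\begin{proof}
In the ball of radius $k/2$ about a point of $\partial D$, the initial
submanifold is $C^1$ close to the plane $P_2\times\R^{N-m}$. So the first
statement follows from Lemma \ref{pseudo}. By (\ref{heat}) we have
$\square(r^2+|v|^2)<0$ at bounded distance from $S$, and the maximum principle
bounds $r^2+|v|^2$ on $D$.

Finally, in any adapted coordinates the initial submanifold converges on
compact sets to a subset of $\{v=0\}$. A point with $|v|\geq\delta'>0$ lies at
depth at least $\delta'/2$ in balls of arbitrarily large radius $R$ that miss
$\{|v|<\delta'/2\}$. Up to time $2$ such a ball shrinks by only $O(1/R)$.
Comparison with spheres gives $|v|=o(1)$.
\end{proof}

We next define a Lagrangian angle and a Liouville primitive on all of $D$.
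Some care is needed, because $X$ need not be Calabi-Yau and the mean curvature
form need not be exact.

Let $\lambda$ be the primitive of $2\omega$ given by the radial homotopy
formula on the tubular neighborhood of $S$. It vanishes along $S$. In adapted
coordinates it converges to
\begin{equation}\label{lam}
x\cdot dy-y\cdot dx-2v\cdot d\xi .
\end{equation}
Along $S$ there is a unit $(N,0)$-form $\Upsilon$, unique up to sign, that
restricts to a volume form on the Lagrangian bundle $E\oplus TS$. Extend it by
parallel transport along normal geodesics. Then
$\overline\nabla\Upsilon=ia\otimes\Upsilon$ for a globally defined real
one-form $a$. The Einstein condition gives $da=2c\omega$ for a constant $c$.
Since $a$ vanishes in the radial direction, the homotopy formula gives
\begin{equation}\label{a}
a=\pi^*\eta+c\lambda,
\end{equation}
where $\eta=a|_{TS}$ is closed. The forms $a$ and $\pi^*\eta$ do not depend on
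$\e$. So $c$ is $o(1)$, and so are the $C^1$ norms of these forms in $X_\e$.

Define $\theta$ on $D\times[0,2]$ by
$e^{2i\theta}=\Upsilon(e_1,\dots,e_N)^2$, where $e_1,\dots,e_N$ is an
orthonormal tangent frame. At $t=0$ we take the branch
$\theta=\theta^k+o(1)$, and we extend it continuously in $t$. Differentiating
along a tangent vector $e$ gives $\langle H,Je\rangle=d\theta(e)-a(e)$.
Differentiating in time gives
\[\frac{d\theta}{dt}=a(H)+\sum_j\langle\overline\nabla_{e_j}H,Je_j\rangle
=a(H)+\Delta\theta-\operatorname{div}(F^*a).\]
Since $\operatorname{div}(F^*a)=\tr\overline\nabla a+a(H)$, we obtain
\begin{equation}\label{theta}
\square\theta=-\tr\overline\nabla a=o(1).
\end{equation}

The form $F_0^*\lambda$ is closed on $D$, and $\pi\circ F_0:D\to S$ is a
homotopy equivalence. So there is a harmonic one-form $\kappa_0$ on $S$ such
that $F_0^*(\lambda-\pi^*\kappa_0)=d\beta_0$. If $F_0$ is the inclusion, then
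$\kappa_0=0$ and $\beta_0$ is constant on $S$. Taking this constant to be $k$
and integrating along the fibers, we get $\beta_0=\beta^k+o(1)$. For $F_0$
close to the inclusion in $C^1$, the form $\kappa_0$ is small and we may again
arrange that $\beta_0=\beta^k+o(1)$.

Let $\kappa_t$ solve $\frac d{dt}\kappa_t=2c\kappa_t+2\eta$, and put
$\lambda_t=\lambda-\pi^*\kappa_t$. Then $\lambda_t-\lambda=o(1)$ in $C^1$. By
Cartan's formula and (\ref{a}),
\[\frac d{dt}F^*\lambda_t=d\big(\lambda_t(H)-2\theta\big)+2c\,F^*\lambda_t.\]
Hence the solution of $\frac{d\beta}{dt}=\lambda_t(H)-2\theta+2c\beta$ with
initial value $\beta_0$ satisfies
\begin{equation}\label{beta}
d\beta=F^*\lambda_t,\qquad
\square\beta=-2\theta+2c\beta-\tr\overline\nabla\lambda_t .
\end{equation}
The covariant derivative of $x\cdot dy-y\cdot dx$ is skew. So (\ref{lam}) gives
\begin{equation}\label{trace}
|\tr\overline\nabla\lambda_t|\leq C|\nabla v|+o(1).
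\end{equation}

The next proposition shows that $\beta$ keeps the neck apart from the second
sheet, although the two are very close in $X_\e$.

\begin{pro}\label{est}
There is $c_0=c_0(N)\in(0,1)$ such that, for large $k$, the flow can be chosen
with the following properties.
\begin{enumerate}
\item[{\rm(a)}] On $D\times[0,2]$ we have $|\theta|\leq C$,
$|\nabla\beta|\leq r+1$, $|\square\beta|\leq C$, $|v|\leq1/k$ and
$|\mu|\leq C(1+r^2)/k$.
\item[{\rm(b)}] $\beta\neq k/2$ wherever $r\leq c_0k$.
\item[{\rm(c)}] On the set $\Omega_k=\{r<c_0k,\ \beta<k/2\}\subset
D\times[0,2]$ we have
\[|\beta+2t\theta|\leq C(1+r^2)/k.\]
\end{enumerate}
\end{pro}

\begin{proof}
On $\partial D\times[0,2]$, Lemma \ref{confine} gives $k\leq r\leq2k$,
$|\mu|\leq Ck$ and $|\theta|\leq C$. There we also have
$|\lambda_t(H)|\leq Ck|H|$ and $\int_0^2|H|\,dt\leq1$, so $|\beta|\leq Ck$.

(a) The maximum principle and (\ref{theta}) give $|\theta|\leq C$. Then
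(\ref{beta}) gives $|\beta|\leq Ck$, and hence the bounds on $\square\beta$ and
$\nabla\beta$. The bound on $v$ is in Lemma \ref{confine}. Since
$\square(1+r^2)^2\geq-C(1+r^2)$, the function $Ck^{-2}e^{Ct}(1+r^2)^2$ is a
strict supersolution for suitable $C$. It dominates $|\mu|^2$ on the parabolic
boundary, and $\square|\mu|^2\leq o(1)$. So it dominates $|\mu|^2$ everywhere.

(b) Fix a smooth function $h:\R\to[0,1]$ supported in $[1/4,3/4]$, with
$h(1/2)=1$. By (a),
\[\square\,h(\beta/k)\leq C\Big(\frac1k+\frac{r^2}{k^2}\Big).\]
On the parabolic boundary of $D\times[0,2]$ we have $h(\beta/k)\leq r^2/k^2$.
Indeed $r\geq k$ on $\partial D$, and at $t=0$ Lemma \ref{model}(a) shows that
$h(\beta/k)$ vanishes for $r\leq k$. On the other hand, for large $k$,
\[\square\Big(e^t\Big(\frac1k+\frac{r^2}{k^2}\Big)\Big)
\geq\frac1{2k}+\frac{r^2}{k^2}.\]
Therefore $h(\beta/k)\leq C(1/k+r^2/k^2)$. This is less than $1$ for
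$r\leq c_0k$, if $c_0$ is small and $k$ is large.

(c) Let $u=\beta+2t\theta$. By (\ref{theta}), (\ref{beta}) and (\ref{trace}),
$|\square u|\leq C|\nabla v|+o(1)$. So
\[\square\big(\pm u+k|v|^2\big)\leq C|\nabla v|-2k|\nabla v|^2+o(1)\leq C/k.\]
By (b), the parabolic boundary of $\Omega_k$ consists of points with $t=0$ and
points with $r=c_0k$. At the former, $|u|\leq Cr/k+o(1)$ by Lemma
\ref{model}(a). At the latter, $|u|\leq Ck\leq Cr^2/k$. Also $k|v|^2\leq1/k$.
Since $\square(1+r^2+(2m+2)t)\geq1$, the maximum principle gives
\[\pm u+k|v|^2\leq\frac Ck\big(1+r^2+(2m+2)t\big)\quad\text{on }\Omega_k .\]
\end{proof}

\section{The limit set}

For each $k$ in our sequence we now fix one flow as in Proposition \ref{est},
for which all the terms $o(1)$ above are at most $1/k$. Define
\[\Psi_k=\Big(\zeta,\,-\frac\beta{2t},\,t\Big):
\Omega_k\cap\{0<t<2\}\to\C\times\R\times(0,2).\]
We denote the coordinates of the target by $(\zeta,\Theta,t)$. Let $Z$ be the
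set of all subsequential limits in $\C\times\R\times(0,2)$ of sequences
$\Psi_k(q_k,t_k)$ as $k\to\infty$. It is relatively closed.

Let $\mathcal N$ be a compact subset of the target. By (\ref{rz}) and
Proposition \ref{est}, for large $k$ the sets $\Psi_k^{-1}(\mathcal N)$ are
compact and $r$ is uniformly bounded on them. Moreover
\begin{equation}\label{small}
|\mu|+|v|+|\theta-\Theta\circ\Psi_k|\to0
\quad\text{uniformly on }\Psi_k^{-1}(\mathcal N).
\end{equation}

\begin{lem}\label{ends}
For each $\delta>0$ there is $R_0$ such that the following holds for every
$R_1>R_0$ and all large $k$. Let $(q,t_0)\in\Omega_k$ satisfy
$R_0\leq r\leq R_1$. Then $\{q\}\times[0,2]\subset\Omega_k$, the function $r$
varies by at most $1$ on this segment, and for some $j\in\{1,2\}$
\[|\theta-\theta_j|+\big|\zeta/|\zeta|-\zeta_j\big|\leq\delta
\quad\text{on }\{q\}\times[0,2].\]
\end{lem}

\begin{proof}
Use adapted coordinates centered at $\pi(p)$, where $p=F(q,t_0)$, and fix a
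large $R$. By Proposition \ref{est}(b), the flow $F|_{\Omega_k}$ is proper
over $B_R(p)\times[0,2]$ for large $k$. If $R_0$ is large compared with $R$,
the ball $B_{2R}(p)$ meets at most one of the planes $P_j\times\R^{N-m}$. By
Lemma \ref{model}(b), the hypothesis of Lemma \ref{pseudo} then holds for
large $k$, and that lemma gives the conclusion.
\end{proof}

Where $\zeta\neq0$ we use local polar coordinates $\zeta=r^2e^{2i\alpha}$ on
the target, and we put $\psi=\Theta-m\alpha$. Consider the vector field
\begin{equation}\label{V}
V=\cos\psi\,\frac\partial{\partial r}
+\frac{\sin\psi}r\,\frac\partial{\partial\alpha}
-\frac{r\sin\psi}{2t}\,\frac\partial{\partial\Theta}.
\end{equation}
Another choice of $\alpha$ changes $V$ at most by a sign, so the trajectories
of $V$ are well defined.

\begin{pro}\label{inv}
{\rm(a)} $Z\cap\{\zeta\neq0\}$ is dense in $Z$.

{\rm(b)} $Z\cap\{\zeta\neq0\}$ is a union of maximal trajectories of $V$.
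\end{pro}

\begin{proof}
Both parts use the following observation. Let $\phi$ be a smooth function near
$p_0\in Z$. Suppose that $p_0$ is the only maximum point of $\phi$ on
$Z\cap\mathcal N$, where $\mathcal N$ is a compact neighborhood of $p_0$. Let
$P$ be one of the functions $r^2$ and $|\mu|^2+|v|^2$, and suppose that
$P\to0$ uniformly on $\Psi_k^{-1}(\mathcal N)$.

Pass to a subsequence along which $p_0$ is a limit of points in the image of
$\Psi_k$, and fix $K>0$. The maximum points $(q_k,t_k)$ of
$\phi\circ\Psi_k+KP$ on $\Psi_k^{-1}(\mathcal N)$ satisfy
$\Psi_k(q_k,t_k)\to p_0$. So they are interior points for large $k$. The
quantities $\nabla\zeta$, $\square\zeta$, $\nabla\beta$ and $\square\beta$ are
bounded there. Hence at these points
\begin{equation}\label{max}
\nabla(\phi\circ\Psi_k)=-K\nabla P,\qquad -K\,\square P\leq C_\phi,
\end{equation}
where $C_\phi$ is independent of $k$ and $K$.

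(a) Suppose that $Z\cap\mathcal N\subset\{\zeta=0\}$ for a compact neighborhood
$\mathcal N$ of some $p_0\in Z$. By (\ref{rz}) and (\ref{small}) we may take
$P=r^2$, with $\phi(p)=-|p-p_0|^2$. Then (\ref{heat}) and (\ref{max}) give
$2mK\leq C_\phi$. This is false for large $K$.

(b) Let $\phi$ and $p_0=(r^2e^{2i\alpha},\Theta,t)$ be as in the observation,
with $r>0$. We claim that $V\phi(p_0)=0$. Take $P=|\mu|^2+|v|^2$ and use adapted
coordinates centered at $\pi(F(q_k,t_k))$. After passing to a subsequence and
rotating $\R^m$, the points $F(q_k,t_k)$ converge to $(re^{i\alpha}e,0)$, where
$e$ is the first basis vector. Their tangent planes converge to a Lagrangian
plane $\Pi_K$.

By (\ref{small}), the angle of $\Pi_K$ is $\Theta$ modulo $\pi$, and
$\nabla P\to0$. So (\ref{max}), (\ref{heat}) and (\ref{beta}) give
\[\big|d\mu|_{\Pi_K}\big|^2+\big|dv|_{\Pi_K}\big|^2\leq\frac{C_\phi}{2K},\]
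and they show that the one-form
\begin{equation}\label{form}
\zeta^*(\phi_r\,dr+\phi_\alpha\,d\alpha)
-\frac{\phi_\Theta}{2t}\,(x\cdot dy-y\cdot dx)
\end{equation}
vanishes on $\Pi_K$. Let $K\to\infty$ along a subsequence. We obtain a
Lagrangian plane $\Pi$ with angle $\Theta$ modulo $\pi$, on which $d\mu$, $dv$
and (\ref{form}) all vanish.

A Lagrangian plane on which the differential of a function vanishes contains
the Hamiltonian vector of that function. The components of $v$ generate the
translations of $\R^{N-m}$, and those of $\mu$ generate $SO(m)$. Therefore
$\Pi$ contains $e^{i\alpha}e^\perp\oplus\R^{N-m}$, where $e^\perp\subset\R^m$.
The orthogonal complement of this subspace in $\Pi$ lies in $\C e$. The value
of the angle shows that it is spanned by $e^{i(\alpha+\psi)}e$. On this vector
\[\zeta^*dr=\cos\psi,\qquad\zeta^*d\alpha=\frac{\sin\psi}r,\qquad
x\cdot dy-y\cdot dx=r\sin\psi .\]
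So the vanishing of (\ref{form}) is exactly the claim.

We now use Bony's theorem \cite[Th\'eor\`eme 2.1]{bo}. It states that a
relatively closed set $Z$ contains every integral curve of a locally Lipschitz
vector field $V$ that meets it, provided that $V(p_0)\perp(p_0-p')$ whenever
$p_0\in Z$ lies on the boundary of a small open ball with center $p'$ that
misses $Z$. This condition is the claim for
$\phi(p)=-|p-p'|^2-|p-p_0|^2$.
\end{proof}

\begin{pro}\label{class}
If $m\geq3$, then $\Theta\in\{\theta_1,\theta_2\}$ on $Z$. If $m=2$, put
$I=|\operatorname{Im}(\bar\zeta e^{i\Theta})|\,e^{|\zeta|/4t}$. Then there is
$c_1>0$ such that every point of $Z$ satisfies one of the following.
\begin{enumerate}
\item[{\rm(i)}] $I=0$ and $\Theta\in\{\theta_1,\theta_2\}$.
\item[{\rm(ii)}] $I\geq c_1t$ and
$\operatorname{Re}\zeta+\operatorname{Im}\zeta<0$.
\end{enumerate}
\end{pro}

\begin{proof}
Along a trajectory of $V$ the time $t$ is constant, and
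\[\psi'=-\Big(\frac r{2t}+\frac mr\Big)\sin\psi .\]
So $r^me^{r^2/4t}\sin\psi$ is constant. When $m=2$ its absolute value is $I$.

Consider a trajectory contained in $Z$. By Lemma \ref{ends} and (\ref{small}),
along any end on which $r\to\infty$ the pair $(e^{2i\alpha},\Theta)$ converges
to $(\zeta_1,\theta_1)$ or to $(\zeta_2,\theta_2)$. If $\sin\psi=0$, the
trajectory is a ray on which $\Theta$ is constant. Then
$\Theta\in\{\theta_1,\theta_2\}$.

Otherwise we may assume $0<\psi<\pi$, since adding $\pi$ to $\psi$ only
reverses $V$. The conserved quantity bounds $r$ from below, so the trajectory
is complete. The angle $\psi$ decreases from $\pi$ to $0$, and $r\to\infty$ at
both ends. Along the way $\Theta$ strictly decreases and $\alpha$ strictly
increases. Since $\psi=\Theta-m\alpha$, their total variations satisfy
\begin{equation}\label{var}
\operatorname{var}\Theta+m\operatorname{var}\alpha=\pi,
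\end{equation}
and both are positive. The two ends are therefore of different types, and
$\theta_1-\theta_2=\operatorname{var}\Theta<\pi$. By (\ref{gap}) this forces
$m=2$ and $\operatorname{var}\Theta=\pi/2$. By (\ref{var}), $\arg\zeta=2\alpha$
then moves monotonically through an angle $\pi/2$ between the directions $-1$
and $-i$. Hence $\zeta$ lies in the open third quadrant.

Let $r_0$ be the least value of $r$ on such a trajectory. With
$\nu=(r^2-r_0^2)/4t$, on the half where $\psi<\pi/2$ we have
\[\sin\psi=\frac{r_0^2}{r_0^2+4t\nu}\,e^{-\nu},\qquad
\frac\pi2=\operatorname{var}\Theta=2\int_0^\infty\tan\psi\,d\nu .\]
The integrand is at most $(e^{2\nu}-1)^{-1/2}$, which is integrable. It tends
to zero pointwise as $r_0^2/t\to0$. So $r_0^2\geq c_1t$ for an absolute
constant $c_1>0$. Thus $|\zeta|\geq c_1t$ and $I\geq c_1t$ on the trajectory.

Finally, by Proposition \ref{inv}(a), a point of $Z$ with $\zeta=0$ is a limit
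of points on trajectories in $Z$. By the last estimate these trajectories are
eventually rays. So $\Theta\in\{\theta_1,\theta_2\}$ at that point too.
\end{proof}

\section{Formation of singularities}

We now finish the proof of Theorem \ref{main}. Take $\delta=1/10$ in Lemma
\ref{ends} and fix $R>R_0+1$. By Lemma \ref{model}(b), for large $k$ the set
$\{r\leq R,\ \beta^k<k/2\}$ in $\Gamma_k$ is an annulus
$\rho_1\leq|x|\leq\rho_2$, with $\rho_1>0$. Its inner boundary is close to
$P_1$, and its outer boundary lies in $P_2$. Let
\[\mathcal A_k=\{\rho_1\leq|x|\leq\rho_2\}\cong
\widehat S\times[\rho_1,\rho_2]\]
be the corresponding part of $D$, where $\widehat S$ is the unit sphere bundle
of $E$. It is connected because $m\geq2$.

Lemma \ref{ends} applies to $\partial\mathcal A_k$, with $j=1$ on the inner
boundary and $j=2$ on the outer boundary. Since $\square r^2<0$, we have
$r\leq R+2$ on $\mathcal A_k\times[0,2]$. By Proposition \ref{est}(b) and
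continuity in time, $\mathcal A_k\times[0,2]\subset\Omega_k$.

The sets $\Psi_k(\mathcal A_k\times\{1\})$ are compact, connected and uniformly
bounded. A subsequence converges in the Hausdorff distance to a compact
connected set $Z'\subset Z\cap\{t=1\}$. On $Z'$ the function $\Theta$ takes a
value within $1/10$ of $\theta_1$ and a value within $1/10$ of $\theta_2$. So
it also takes values strictly between $\theta_2$ and $\theta_1$. When
$m\geq3$ this contradicts Proposition \ref{class}.

It remains to treat the case where $m=2$ and $E$ is non-orientable. The
function $I$ is continuous and $Z'$ is connected. So the same alternative of
Proposition \ref{class} holds on all of $Z'$, and it must be (ii). Let
\[\mathcal H=\{\zeta\in\C:\operatorname{Re}\zeta+\operatorname{Im}\zeta<0\}.\]
We fix a large $k$ for which $\zeta\in\mathcal H$ on
$\mathcal A_k\times\{1\}$. By Lemma \ref{ends} we also have
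$\zeta\in\mathcal H$ on $\partial\mathcal A_k\times[0,1]$.

For $\hat s\in\widehat S$ consider the rectangle
\[\mathcal R_{\hat s}=\{\hat s\}\times[\rho_1,\rho_2]\times[0,1].\]
On three of its sides $\zeta$ lies in $\mathcal H$. On the side $t=0$ it is as
close as we wish to the nonvanishing function $(\rho+i\sigma(\rho))^2$; we may
assume that this was arranged when the flow was chosen. Along this side
$\arg\zeta$ therefore changes from nearly $\pi$ to nearly $-\pi/2$. The return
from the direction $-i$ to the direction $-1$ inside $\mathcal H$ contributes
nearly $-\pi/2$. Hence
\begin{equation}\label{odd}
\zeta\text{ has winding number }-1\text{ along }\partial\mathcal R_{\hat s}.
\end{equation}

Let $E'=(\pi\circ F)^*E$ on $\mathcal A_k\times[0,1]$, so that $z=x+iy$ is a
section of $E'\otimes\C$. Choose an orientation of $E'$ over
$\mathcal R_{\hat s}$, and an oriented orthonormal frame over this rectangle.
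In this frame
\[\zeta=z_1^2+z_2^2=(z_1+iz_2)(z_1-iz_2).\]
Neither factor vanishes on $\partial\mathcal R_{\hat s}$. Let $n_+$ and $n_-$ be
their winding numbers. These do not depend on the oriented frame, because the
rectangle is contractible. They are locally constant as $\hat s$ and the
orientation vary. Reversing the orientation exchanges them.

The fibers of $\widehat S\to S$ are connected, so
$\pi_1(\widehat S)\to\pi_1(S)$ is onto and $E'$ is non-orientable. Moving
$\hat s$ around an orientation reversing loop shows that $n_+=n_-$. The
winding number of $\zeta$ is then even, contrary to (\ref{odd}). This
completes the proof of Theorem \ref{main}.\hfill$\blacksquare$

\section{Graphs of symplectomorphisms and one-forms}

We define the Hamiltonian vector field of a function $h$ to be $J\nabla h$.
Let $X=M_1\times M_2$, with complex structure $(J_1,-J_2)$ and K\"ahler form
$\omega_1-\omega_2$. Let $f_0:M_1\to M_2$ be a symplectomorphism with graph
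$L$, and let $Y\subset M_1$ be a closed connected embedded Lagrangian
submanifold. Put
\[S=\{(p,f_0(p)):p\in Y\}.\]
Then $S$ lies in the Lagrangian submanifold $Y\times f_0(Y)$. We define $E$ by
requiring that $JE$ be the normal bundle of $S$ in $Y\times f_0(Y)$. Thus
$N=2n$, $m=n$, and $E$ is isomorphic to $TY$.

\begin{pro}\label{twist}
For every $k$ there are autonomous Hamiltonians on $M_1$, supported within
distance $O(\e)$ of $Y$, with time-one maps $\varphi_\e$, such that the graphs
of $f_0\circ\varphi_\e$ have profile $U_k$ along $S$. The maps $\varphi_\e$ are
uniformly bi-Lipschitz and converge uniformly to the identity.
\end{pro}

\begin{proof}
Let $s=(p,f_0(p))\in S$. The Lagrangian plane $T_sL$ meets
$T_sS\oplus JE_s=T_s(Y\times f_0(Y))$ exactly in $T_sS$. Hence
\[T_sL=T_sS\oplus\{x+JQ_sx:x\in E_s\}\]
for a symmetric endomorphism $Q_s$ of $E_s$.

Consider the projection $T_sX\to T_pM_1\to N_pY$, where $NY$ is the normal
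bundle of $Y$. Its kernel is $T_pY\oplus T_{f_0(p)}M_2$. This kernel contains
$T_sS\oplus JE_s$, and its $\omega$-orthogonal complement is $T_pY\oplus0$. A
vector $x\in E_s$ in the kernel is $\omega$-orthogonal to $T_pY\oplus0$ and to
$T_sS$. These two spaces span $T_sS\oplus JE_s$, so $\omega(x,Jx)=0$ and $x=0$.
The projection therefore identifies $E_s$ with $N_pY$. We regard it as a
linear retraction $\varpi_s:T_sX\to E_s$.

Let $\chi$ be an even cutoff function of compact support, equal to $1$ on
$[0,2k]$. Define a function on $E\cong NY$ by
\[W_s(x)=\chi(|x|)\Big(U_k(x)-\frac12\langle Q_sx,x\rangle\Big).\]
For small $\e$ define $h_\e$ on $M_1$ by $h_\e(\exp_p(\e x))=\e^2W_s(x)$ for
$x\in N_pY$, extended by zero. Let $\varphi_\e$ be the time-one map of
$-h_\e$. The graph $L_\e$ of $f_0\circ\varphi_\e$ is the image of $L$ under the
time-one map of $h_\e$, viewed as a function on $X$. The differential of $W$
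vanishes along the zero section, so $S\subset L_\e$.

With respect to the symplectic form of $X_\e$, this Hamiltonian is
$\e^{-2}h_\e$. In adapted coordinates at $s$ it converges smoothly to
$W_s\circ\varpi_s$, and its gradient is uniformly bounded. So the flows and
their inverses converge smoothly on compact sets, uniformly in $s$. This
proves the last sentence of the proposition.

The Hamiltonian vector field of $W_s\circ\varpi_s$ takes values in
$T_pY\oplus0\subset T_sS\oplus JE_s$. In particular its flow preserves
$\varpi_s$. Its $JE_s$ component is $J\nabla W_s\circ\varpi_s$. So its time-one
map carries $T_sL$ onto
\[T_sS\oplus\{x+J(Q_sx+\nabla W_s(x)):x\in E_s\}.\]
This is the required limit, with
$\widetilde U_s=\frac12\langle Q_sx,x\rangle+W_s$.
\end{proof}

\noindent{\em Proof of Theorem A.} Choose a Darboux ball in $O$. If $n\geq3$,
let $Y$ be a small product torus in it. If $n=2$, let $Y$ be a small copy of
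a closed connected non-orientable Lagrangian surface embedded in $\C^2$. Such
surfaces were constructed by Givental \cite{gi}. Now apply Proposition
\ref{twist} with $k=k_0(2n)$, and then Theorem \ref{main}. Symplectomorphisms
that are $C^1$ close have $C^1$ close graphs, so the conclusion holds in a
$C^1$ neighborhood of $f_0\circ\varphi_\e$.\hfill$\blacksquare$

\vskip 10pt
\noindent{\em Proof of Theorem B.} Take $f_0$ to be the identity and
$k=k_0(2n)$. Then $E_s=\{(\nu,\nu):\nu\in N_pY\}$ is tangent to the diagonal,
so $Q=0$. The Hamiltonian $-h_\e$ thus has the stated form, with
\[w(d)=\chi(\sqrt2\,d)\Big(d^2+\frac k2\,G(\sqrt2\,kd)\Big).\]
As $\e\to0$, the bi-Lipschitz constant of $\varphi_\e$ converges to that of
the time-one map of $w(|x|)$ on $\C^n$, which depends only on $n$. The flow
becomes singular by Theorem \ref{main}.\hfill$\blacksquare$

\vskip 10pt
\noindent{\em Proof of Theorem C.} Let $U(x)=\e^2\chi(|x|/\e)\,U_k(x/\e)$,
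extended periodically. The graphs $L_\e$ of $\nabla U$ have profile $U_k$
along the point $S=\{0\}$, with $E=\R^N$. For $N\geq3$, Theorem \ref{main}
applies directly.

For $N=2$, let $X$ be the quotient of $\C^3/(\Z^3+i\Z^3)$ by the free isometric
involution
\[(z_1,z_2,z_3)\mapsto(z_1,-z_2,z_3+\tfrac12).\]
This is a flat K\"ahler manifold. The submanifolds $L_\e\times\R/\Z$ descend to
$X$, where they have profile $U_k$ along the image of $\{0\}\times\R/\Z$. The
bundle $E$ over this circle has rank two and is non-orientable. By Theorem
\ref{main} the flow of the quotient becomes singular for $k\geq k_0(3)$ and
small $\e$. It is covered by the product of the flow of $L_\e$ with a fixed
circle. Hence the flow of $L_\e$ becomes singular.\hfill$\blacksquare$

\end{document}
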